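\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Li}{L_{\infty}}
\newcommand{\fun}{C^{\infty}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\ub}{\bar u}
\newcommand{\wb}{\bar w}
\newcommand{\uh}{\hat u}
\newcommand{\Vh}{\widehat V}
\newcommand{\Gh}{\widehat\Gamma}
\newcommand{\Hodd}{\mathcal{H}^{\mathrm{odd}}}
\newcommand{\infto}{\rightsquigarrow}
\newcommand{\tto}{\Rrightarrow}
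\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\stat}{stat}

\title[Microformal duality and its quantization]{Microformal duality for $\Li$-algebroids and the obstruction to its quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voronov proved that an $\Li$-morphism of $\Li$-algebroids over a fixed base induces $\Li$-morphisms of the homotopy Poisson and homotopy Schouten algebras of functions on the dual bundles. We extend this theorem to arbitrary bases, prove its converse, and determine exactly when it can be quantized. The homogeneous morphisms of these algebras of functions are in bijection with ``$\Li$-comorphisms'', which are invariant relations whose base map may depend on the fiber coordinates. An $\Li$-comorphism lifts to a quantum thick morphism intertwining some pair of Batalin--Vilkovisky operators if and only if its modular class is a sum of classes pulled back from the source and the target. There are no higher obstructions. As a result, all $\Li$-morphisms over a fixed base are quantized functorially, and Poisson thick morphisms of homotopy Poisson manifolds induce quantum morphisms of higher Koszul brackets. On the other hand, the obstruction is nonzero for a polynomial Poisson map $\Pi T^*\RR^2\to\RR^{0|1}$. This disproves the analog of Egorov's theorem for morphisms proposed by Voronov.
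\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Homotopy Lie--Poisson brackets and their morphisms}
An $\Li$-algebroid $E\to M$ is described by a homological vector field on $\Pi E$. It gives homotopy Poisson brackets on $E^*$ and homotopy Schouten brackets on $\Pi E^*$. A morphism of $\Li$-algebroids is nonlinear in the fibers, so it has no adjoint among ordinary maps. Voronov~\cite{V} constructed its adjoint as a \emph{thick morphism} and deduced that an $\Li$-morphism over a fixed base induces $\Li$-morphisms of both algebras of functions \cite[Thm.~9]{V}. He left aside the converse and the change of base. He also proposed an analog of Egorov's theorem \cite[end of \S5]{V}. It asserts that every homotopy Schouten structure is the classical limit of a Batalin--Vilkovisky (BV) operator, and that every Poisson thick morphism is the classical limit of a quantum thick morphism intertwining BV-operators.

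Several related results have been obtained since. Khudaverdian~\cite{Kh} proved that formal nonlinear homomorphisms of algebras of functions come from thick morphisms. Bandiera, Chen, Sti\'enon and Xu~\cite{BCSX} developed the corresponding algebraic notion of a morphism of derived Poisson algebras. For the quantization of \emph{objects}, Behrend, Peddie and Xu~\cite{BPX} gave an obstruction theory and showed that the brackets on $\Pi E^*$ are always quantizable; see also Shemyakova~\cite{Sh}. As explained in~\cite{BPX}, an example of Khudaverdian and Peddie~\cite{KP} gives an odd Poisson manifold with no self-adjoint quantization on half-densities. For \emph{morphisms}, the closest result known to us is due to Shemyakova and Yilmaz~\cite{SY}, who quantized the $\Li$-morphism induced by the anchor of the cotangent algebroid of a homotopy Poisson manifold.

\subsection{Change of base and the converse}
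Let $E_1\to M_1$ and $E_2\to M_2$ be $\Li$-algebroids, and let $(x,u)$ and $(y,w)$ be coordinates on $\Pi E_1$ and $\Pi E_2$. We call a formal submanifold $\G\subset \Pi E_1\times\Pi E_2$ of the form
\begin{equation*}
 x=\psi(y,u),\qquad w=\Phi(y,u)
\end{equation*}
an \emph{$\Li$-comorphism} if it is invariant under the homological vector field. The case $\psi(y,u)=y$ is that of \cite[Thm.~9]{V}. The case $\psi=\psi(y)$ extends the comorphisms of Higgins and Mackenzie~\cite{HM}, and its use was suggested in \cite[\S2]{V}. Once $\psi$ is allowed to depend on $u$, the description becomes complete: $\Li$-comorphisms are in bijection with the homogeneous morphisms of the homotopy Poisson, or homotopy Schouten, algebras of functions (Theorem~\ref{thm.classical}). A base-changing \emph{morphism} gives a relation between functions rather than a map, and we prove the corresponding `if and only if' statement as well (Theorem~\ref{thm.morph}).

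\subsection{Quantization}
An $\Li$-comorphism $\G$ is itself a $Q$-manifold, so it has a modular class $\Mod\G$ in its odd cohomology. Our main result (Theorem~\ref{thm.quantum}) is that the induced morphism of homotopy Schouten algebras can be quantized if and only if
\begin{equation*}
 \boxed{\quad \Mod\G\ \in\ \pr_1^*\Hodd(\Pi E_1)+\pr_2^*\Hodd(\Pi E_2)\,.\quad\vphantom{\int}}
\end{equation*}
Here both BV-operators and the quantum thick morphism may be chosen freely, to all orders in $\hbar$, with no assumption of homogeneity or self-adjointness.

The condition always holds over a fixed base. It also holds for the comorphisms defined by Poisson thick morphisms of homotopy Poisson manifolds, where $\psi$ does depend on $u$. It fails for some actions of the one-dimensional Lie algebra. Thus the proposed analog of Egorov's theorem is false even for ordinary Poisson maps between quantizable odd Poisson manifolds.

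\subsection{Idea of the proof}
The fiberwise Fourier transform turns functions on $\Pi E^*$ into densities on $\Pi E$ supported on the zero section. This is the method of~\cite{Sh,BPX,SY}. Such densities can be carried across $\G$ once a volume element on $\G$ is chosen, and the failure of this operation to commute with the differentials is exactly a divergence. For the converse, we give weight one to $\hbar$ and to the fiber coordinates of $\Pi E^*$. The part of lowest weight of an arbitrary quantization is again a quantization, and it has the form just described.

That non-unimodularity causes anomalies in the BV formalism is classical. Modular classes of algebroids were introduced in~\cite{ELW}, those of $Q$-manifolds are studied in~\cite{LS}, and those of comorphisms and relations of ordinary algebroids in~\cite{CF,Gr}. What we add is that one such class, taken in a suitable quotient, is the complete obstruction.

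\subsection{Plan of the paper}
Section~\ref{sec.thick} recalls thick morphisms. In Section~\ref{sec.bundles} we describe the homogeneous ones between dual vector bundles, and in Section~\ref{sec.algebroids} we apply this to $\Li$-algebroids. Section~\ref{sec.quantum} constructs the quantum operators. Section~\ref{sec.obstruction} contains the criterion for quantization and its consequences.

\subsection{Terminology and notations}
`Manifold' means a smooth, Hausdorff, second countable supermanifold. A tilde denotes parity. Partial derivatives act from the left unless stated otherwise. We use auxiliary finite-dimensional commutative superalgebras $\Lambda=\RR\oplus\mm$ with $\mm$ nilpotent, and $\eta$ always denotes an odd constant.

A \emph{volume element} is locally $\sigma(z)|Dz|$, where $\sigma$ is even with positive body. For an even vector field $\xi$ we set $\Div_\sigma\xi=\sigma^{-1}(-1)^{\tilde A}\p_A(\sigma\xi^A)$, and for an odd one $\eta\Div_\sigma Q=\Div_\sigma(\eta Q)$. For a $Q$-manifold $N$, possibly formal, $\Hodd(N)$ is the odd part of the cohomology of $Q$ on real functions. The function $\Div_\sigma Q$ is a cocycle, and replacing $\sigma$ by $e^b\sigma$ adds $Q(b)$ to it. Its class is the \emph{modular class} $\Mod N\in\Hodd(N)$.

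\section{Thick morphisms and nonlinear homomorphisms}\label{sec.thick}

We treat even and odd functions together. Fix $\e\in\mathbb Z_2$. For a manifold $X$, let $\FF(X)$ be the formal manifold whose $\Lambda$-points are the elements of parity $\e$ in $\mm\otimes\fun(X)$. A \emph{formal map} $\alpha\colon\FF(X)\to\FF(Y)$ is a series
\begin{equation*}
 \alpha(F)=\sum_{k\geqslant1}\frac1{k!}\,\alpha_k(F,\dots,F),
\end{equation*}
where the $\alpha_k$ are even symmetric multilinear maps from $\Pi^\e\fun(X)$ to $\Pi^\e\fun(Y)$. No continuity is assumed. Its derivative $T_F\alpha\colon\Lambda\otimes\fun(X)\to\Lambda\otimes\fun(Y)$ is defined by $\alpha(F+\theta G)=\alpha(F)+\theta\,T_F\alpha(G)$, where $\theta$ is a new parameter of parity $\e+\tilde G$ with $\theta^2=0$.

A homotopy Schouten structure ($\e=0$) or homotopy Poisson structure ($\e=1$) on $X$ is given by a master Hamiltonian $H$. This is a self-commuting function of parity $\e+1$ on $T^*X$ or $\Pi T^*X$ respectively, formal in the momenta. The brackets are the Taylor coefficients of the homological vector field $F\mapsto F+\eta H[F]$ on $\FF(X)$, where $H[F]=H(x,\p F/\p x)$; see~\cite{V1}. A formal map is an \emph{$\Li$-morphism} if
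\begin{equation}\label{eq.linf}
 \alpha\bigl(F+\eta H_1[F]\bigr)=\alpha(F)+\eta H_2[\alpha(F)].
\end{equation}

A \emph{thick morphism} $\Theta\colon Y\tto X$ is given in coordinates by a generating function $S(y,q)$ of parity $\e$, which is a formal series in the momenta $q_A$ on $X$. We always assume $S(y,0)=0$. The pullback is the stationary value
\begin{equation}\label{eq.pull}
 \Theta^*[F](y)=\stat_{x,q}\bigl(F(x)+S(y,q)-x^Aq_A\bigr),
\end{equation}
the stationary point with nilpotent $q$ being unique~\cite[\S1]{V}. Stationarity gives
\begin{equation}\label{eq.facts}
 \Theta^*[x^Aq_A]=S(y,q),\qquad T_F\Theta^*(G)=G(x),\qquad \frac{\p\,\Theta^*[F]}{\p y}=\frac{\p S}{\p y}(y,q),
\end{equation}
where in the last two formulas $(x,q)$ is the stationary point.

\begin{definition}[\cite{V}]
A formal map $\alpha$ is a \emph{nonlinear homomorphism} if every $T_F\alpha$ is a homomorphism of unital algebras.
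\end{definition}

By~\eqref{eq.facts}, pullbacks are nonlinear homomorphisms. An $\Li$-morphism which is a nonlinear homomorphism will be called a \emph{morphism of homotopy Schouten (or Poisson) algebras}. This is the $\mathbb Z_2$-graded form of the definition in~\cite{BCSX}.

The next statement is Khudaverdian's theorem~\cite{Kh}. We need it globally, for supermanifolds and for both parities, so we include a proof. The inductive step follows his.

\begin{proposition}\label{prop.kh}
Let $\alpha\colon\FF(X)\to\FF(Y)$ be a nonlinear homomorphism. Then $\alpha_1=\varphi^*$ for a smooth map $\varphi\colon Y\to X$. For each open $U\subset X$, the restriction of $\alpha(F)$ to $\varphi^{-1}(U)$ depends only on $F|_U$, so that $\alpha$ induces a map $\FF(U)\to\FF(\varphi^{-1}(U))$. If $x^A$ are coordinates on $U$, this map is the pullback~\eqref{eq.pull} with $S=\alpha(x^Aq_A)$.
\end{proposition}

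\begin{proof}
The map $\alpha_1=T_0\alpha$ is an even unital homomorphism, hence is induced by a smooth map~\cite{Ko}. Suppose $G|_U=0$ and $y_0\in\varphi^{-1}(U)$. Take an even $\chi$ supported in $U$ and equal to $1$ near $\varphi(y_0)$. Then $T_F\alpha(\chi)\,T_F\alpha(G)=0$. The first factor is congruent to $\varphi^*\chi$ modulo $\mm$, so it is invertible near $y_0$. Thus $T_F\alpha(G)$ vanishes on $\varphi^{-1}(U)$ for every $F$. Integrating $\frac{d}{dt}\alpha(F+tG)$ proves locality. Cutoff functions then define $\alpha$ on $\FF(U)$.

Let $\beta$ be the pullback with the generating function $S=\alpha(x^Aq_A)$. Then $\beta_1=\varphi^*$. Suppose that $\alpha_j=\beta_j$ for $j<k$, and put $D=\alpha_k-\beta_k$. Compare the terms of degree $k-1$ in $F$ in the multiplicativity conditions for $T_F\alpha$ and $T_F\beta$. They show that $D$ is a derivation over $\varphi$ in its last argument. By symmetry it is so in each argument. By Hadamard's lemma, $D$ is determined by its values on the coordinates. These values vanish because $\alpha$ and $\beta$ agree on $x^Aq_A$. Hence $\alpha_k=\beta_k$.
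\end{proof}

\section{Application to vector bundles: correspondences}\label{sec.bundles}

For a vector bundle $V\to M$, let $\Vh$ be the formal neighborhood of the zero section, and let $V^\dagger=\Pi^\e V^*$. We consider two bundles $V_1\to M_1$ and $V_2\to M_2$ with coordinates $(x^a,u^i)$ and $(y^j,w^\alpha)$. The coordinates on $V_1^\dagger$ and $V_2^\dagger$ are $(x^a,\ub_i)$ and $(y^j,\wb_\alpha)$, and the invariant pairings are $u^i\ub_i$ and $w^\alpha\wb_\alpha$. We write $\p_a,\p_i,\p_j$ for the derivatives in $x^a,u^i,y^j$.

We write the momenta of functions $F$ on $V_1^\dagger$ and $G$ on $V_2^\dagger$ as $(p,u)$ and $(q,w)$, where
\begin{equation}\label{eq.momenta}
 \delta F=\delta x^a\,p_a+u^i\,\delta\ub_i,\qquad \delta G=\delta y^j\,q_j+w^\alpha\,\delta\wb_\alpha .
\end{equation}
This is the Mackenzie--Xu identification used in \cite[\S2]{V}. The general linear function in a chart of $V_1^\dagger$ is
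\begin{equation*}
 \ell=x^ap_a+u^i\ub_i,
\end{equation*}
with parameters $p$ and $u$.

\begin{definition}
A \emph{correspondence} $\G\colon V_1\infto V_2$ over a smooth map $\psi_0\colon M_2\to M_1$ is a formal submanifold of $\Vh_1\times\Vh_2$ along the graph of $\psi_0$ which is locally given by
\begin{equation}\label{eq.gamma}
 x^a=\psi^a(y,u),\qquad w^\alpha=\Phi^\alpha(y,u).
\end{equation}
Here $\psi$ and $\Phi$ are formal series in $u$ with $\psi(y,0)=\psi_0(y)$ and $\Phi(y,0)=0$. The projections are denoted by $\pr_s\colon\G\to\Vh_s$.
\end{definition}

A change of frame $u'=uT(x)$ induces on $\G$ the formally invertible substitution $u'=uT(\psi(y,u))$. Hence the form~\eqref{eq.gamma} does not depend on bundle coordinates.

Correspondences can be composed. If $\G'\colon V_2\infto V_3$ is given by $y=\psi'(z,w)$ and $t=\Phi'(z,w)$, then the equation
\begin{equation}\label{eq.comp}
 w=\Phi(\psi'(z,w),u)
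\end{equation}
has a unique solution $w=w(z,u)$, because $\Phi(y,0)=0$. Substituting it gives $\G'\circ\G$.

\begin{definition}
The \emph{pushforward} $\G_*\colon\FF(V_1^\dagger)\to\FF(V_2^\dagger)$ is
\begin{equation}\label{eq.push}
 \G_*[F](y,\wb)=\stat_{u,\ub}\Bigl(F\bigl(\psi(y,u),\ub\bigr)-u^i\ub_i+\Phi^\alpha(y,u)\wb_\alpha\Bigr).
\end{equation}
\end{definition}

The expression in parentheses is an invariantly defined function of a point of $\G$ over $y$ and an element of the corresponding fiber of $V_1^\dagger$. So $\G_*$ does not depend on coordinates. It is the pullback by the thick morphism $\G^\dagger\colon V_2^\dagger\tto V_1^\dagger$ with the generating function
\begin{equation}\label{eq.S}
 S(y,\wb;p,u)=\psi^a(y,u)\,p_a+\Phi^\alpha(y,u)\,\wb_\alpha .
\end{equation}
Indeed, eliminating $x$ and $p$ from~\eqref{eq.pull} gives~\eqref{eq.push}. At the stationary point, $(p,u)$ are the momenta of $F$ at $(x,\ub)$, and
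\begin{equation}\label{eq.stat}
 x=\psi(y,u),\qquad \ub_i=\p_iS,\qquad q_j=\p_jS,\qquad w=\Phi(y,u),
\end{equation}
where $(q,w)$ are the momenta of $\G_*[F]$ at $(y,\wb)$.

\begin{example}\label{ex.fixed}
If $M_1=M_2$ and $\psi(y,u)=y$, then $\G$ is the graph of a fiberwise map $\Phi$. In this case $\G^\dagger$ is the adjoint or antiadjoint of~$\Phi$, and $\G_*$ is the pushforward $\Phi_*$ of \cite[\S2]{V}.
\end{example}

\begin{example}\label{ex.comor}
If $\psi=\psi_0(y)$, then $\G\cong\psi_0^*\Vh_1$, and $\Phi$ is a fiberwise map $\psi_0^*\Vh_1\to\Vh_2$. When $\Phi$ is linear, this is a comorphism of vector bundles~\cite{HM}, and $\G_*$ is the ordinary pullback by the dual map.
\end{example}

\begin{example}\label{ex.lagr}
An odd thick morphism $X_2\tto X_1$ with a generating function $W(y,x^*)$ defines the Lagrangian relation $x=\p W/\p x^*$, $y^*=\p W/\p y$. This is a correspondence $\Pi T^*X_1\infto\Pi T^*X_2$ with $u=x^*$ and $w=y^*$. Here $\psi$ depends on $u$ unless $W$ is linear in $x^*$.
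\end{example}

For $\lambda>0$ put $(s_\lambda F)(x,\ub)=\lambda^{-1}F(x,\lambda\ub)$. A formal map $\FF(V_1^\dagger)\to\FF(V_2^\dagger)$ is \emph{homogeneous} if it commutes with all $s_\lambda$. On fiberwise polynomial functions, this says that $\alpha_k$ lowers the total degree by $k-1$, as the $k$th Lie--Poisson bracket does.

\begin{theorem}\label{thm.bundles}
The assignment $\G\mapsto\G_*$ is a bijection from correspondences $V_1\infto V_2$ onto homogeneous nonlinear homomorphisms $\FF(V_1^\dagger)\to\FF(V_2^\dagger)$. Moreover, $(\G'\circ\G)_*=\G'_*\circ\G_*$.
\end{theorem}

\begin{proof}
The map $\G_*$ is a nonlinear homomorphism because it is a pullback. The substitution $\ub\mapsto\lambda\ub$ in~\eqref{eq.push} shows that it is homogeneous. Since $\G_*[\ell]=S$, it determines $\G$.

Let $\alpha$ be a homogeneous nonlinear homomorphism, and apply Proposition~\ref{prop.kh}. The map $\varphi\colon V_2^\dagger\to V_1^\dagger$ commutes with dilations, so it is a vector bundle map over some $\psi_0\colon M_2\to M_1$. We can therefore localize $\alpha$ over charts of the bases, using cutoff functions on the bases, and homogeneity is preserved. The operation $s_\lambda$ replaces $p$ in $\ell$ by $p/\lambda$. Hence $S=\alpha(\ell)$ satisfies
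\begin{equation*}
 S(y,\wb;p/\lambda,u)=\lambda^{-1}S(y,\lambda\wb;p,u).
\end{equation*}
The coefficients of the terms of degree $m$ in $p$ are thus smooth functions homogeneous of degree $1-m$ in $\wb$. They vanish for $m>1$, are independent of $\wb$ for $m=1$, and are linear in $\wb$ for $m=0$. So $S$ has the form~\eqref{eq.S}, and $\alpha(0)=0$ gives $\Phi(y,0)=0$. Locally $\alpha=\G_*$. The local correspondences agree on overlaps because they have the same pushforward.

Finally, $\G'_*\circ\G_*$ is a homogeneous nonlinear homomorphism, so it is determined by its value $\G'_*[S]$ on $\ell$. In formula~\eqref{eq.push} for $\G'_*[S]$, stationarity in $\wb$ is equation~\eqref{eq.comp}. The stationary value is $\psi^a(\psi'(z,w),u)p_a+\Phi'(z,w)\,\bar t$, which is the generating function for $\G'\circ\G$.
\end{proof}

\section{Application to $\Li$-algebroids over different bases}\label{sec.algebroids}

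Let $E\to M$ be an $\Li$-algebroid, possibly curved. Put $V=\Pi E$, and let
\begin{equation*}
 Q=Q^a(x,u)\p_a+Q^i(x,u)\p_i
\end{equation*}
be the homological vector field on $\Vh$. Then $V^\dagger=\Pi E^*$ for $\e=0$, and $V^\dagger=E^*$ for $\e=1$. With the conventions~\eqref{eq.momenta}, the master Hamiltonian of the homotopy Lie--Schouten or Lie--Poisson brackets \cite[\S3]{V} is
\begin{equation}\label{eq.H}
 H=Q^i(x,u)\,\ub_i-Q^a(x,u)\,p_a .
\end{equation}
Since $Q$ is formal, morphisms of $\Li$-algebroids are understood to preserve zero sections.

\begin{definition}
An \emph{$\Li$-comorphism} $E_1\infto E_2$ is a correspondence $\G\colon\Pi E_1\infto\Pi E_2$ to which the vector field $Q_1+Q_2$ is tangent.
\end{definition}

For any correspondence, define in the coordinates $(y,u)$
\begin{equation*}
 Q_\G=Q_2^j(y,\Phi)\,\p_j+Q_1^i(\psi,u)\,\p_i .
\end{equation*}
The tangency condition reads
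\begin{equation}\label{eq.tangent}
 Q_\G(\psi^a)=Q_1^a(\psi,u),\qquad Q_\G(\Phi^\alpha)=Q_2^\alpha(y,\Phi).
\end{equation}
When it holds, $Q_\G$ is the restriction of $Q_1+Q_2$. Then $\G$ is a $Q$-manifold and both projections are $Q$-maps. In Example~\ref{ex.fixed}, condition~\eqref{eq.tangent} says that $\Phi$ is an $\Li$-morphism over $M$. The following theorem therefore contains \cite[Thm.~9]{V}.

\begin{theorem}\label{thm.classical}
Let $E_1$ and $E_2$ be $\Li$-algebroids over arbitrary bases. For a correspondence $\G\colon\Pi E_1\infto\Pi E_2$ and either value of $\e$, the map $\G_*$ is an $\Li$-morphism if and only if $\G$ is an $\Li$-comorphism. Consequently, there are bijections, compatible with composition, between
\begin{enumerate}
\item $\Li$-comorphisms $E_1\infto E_2$;
\item homogeneous morphisms of homotopy Schouten algebras from $\fun(\Pi E_1^*)$ to $\fun(\Pi E_2^*)$;
\item homogeneous morphisms of homotopy Poisson algebras from $\fun(E_1^*)$ to $\fun(E_2^*)$.
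\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq.facts}, equation~\eqref{eq.linf} for $\G_*$ says that $H_1(x,\ub;p,u)=H_2(y,\wb;q,w)$ at the stationary point. Substituting~\eqref{eq.stat} into~\eqref{eq.H}, we obtain
\begin{align*}
 H_2-H_1&=Q_2^\alpha\,\wb_\alpha+Q_1^a\,p_a-Q_\G(S)\\
 &=\bigl(Q_1^a(\psi,u)-Q_\G(\psi^a)\bigr)p_a+\bigl(Q_2^\alpha(y,\Phi)-Q_\G(\Phi^\alpha)\bigr)\wb_\alpha .
\end{align*}
So~\eqref{eq.tangent} implies~\eqref{eq.linf}. Conversely, take $F=\ell$. Then $p$ and $u$ are arbitrary nilpotent parameters, so~\eqref{eq.linf} forces both coefficients to vanish. The bijections now follow from Theorem~\ref{thm.bundles}.
\end{proof}

The calculation also shows that the thick morphism $\G^\dagger$ is \emph{Poisson}, that is, relates $H_2$ and $H_1$, exactly when $\G$ is an $\Li$-comorphism. The general converse, from $\Li$-morphisms to Poisson thick morphisms, is noted in~\cite{SY}.

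We turn to base-changing morphisms. Let $\Phi\colon\Vh_1\to\Vh_2$ be a bundle map $y=f(x)$, $w=\Phi(x,u)$ with $\Phi(x,0)=0$. It is an \emph{$\Li$-morphism} if it is a $Q$-map, that is, if
\begin{equation}\label{eq.qmap}
 Q_1(f^j)=Q_2^j(f,\Phi),\qquad Q_1(\Phi^\alpha)=Q_2^\alpha(f,\Phi).
\end{equation}
Even for ordinary Lie algebroids, $\Phi$ does not in general map sections to sections, and one speaks instead of $\Phi$-related sections. For functions, Example~\ref{ex.fixed} gives $\Phi_*\colon\FF(V_1^\dagger)\to\FF(f^*V_2^\dagger)$, and there is the ordinary pullback $f^*\colon\FF(V_2^\dagger)\to\FF(f^*V_2^\dagger)$. Put
\begin{equation*}
 R=R(F_1,F_2)=\Phi_*[F_1]-f^*F_2,
\end{equation*}
and call $F_1$ and $F_2$ \emph{$\Phi$-related} if $R=0$. Define $R'$ by
\begin{equation*}
 R\bigl(F_1+\eta H_1[F_1],\,F_2+\eta H_2[F_2]\bigr)=R+\eta R'.
\end{equation*}

\begin{theorem}\label{thm.morph}
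For either value of $\e$, the bundle map $\Phi$ is an $\Li$-morphism if and only if, for all $F_1$ and $F_2$, the function $R'$ lies locally in the ideal generated by the first partial derivatives of $R$. In particular, for an $\Li$-morphism the homological vector field on $\FF(V_1^\dagger)\times\FF(V_2^\dagger)$ preserves the locus of $\Phi$-related pairs.
\end{theorem}

\begin{proof}
Let $(p,u)$ be the momenta of $F_1$ at the stationary point, where $\ub_i=\p_i\Phi^\alpha\,\wb_\alpha$. Let $(q,w)$ be the momenta of $F_2$ at $(f(x),\wb)$. By~\eqref{eq.stat},
\begin{equation*}
 \p_aR=p_a+\p_a\Phi^\alpha\,\wb_\alpha-\p_af^j\,q_j ,
\end{equation*}
and the right derivative of $R$ in $\wb_\alpha$ is $\Phi^\alpha(x,u)-w^\alpha$. Eliminating $p_a$ from $R'=H_1-H_2$ gives
\begin{equation}\label{eq.Rprime}
 R'=-Q_1^a\,\p_aR+\bigl(Q_1(\Phi^\alpha)-Q_2^\alpha(f,w)\bigr)\wb_\alpha-\bigl(Q_1(f^j)-Q_2^j(f,w)\bigr)q_j .
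\end{equation}
Modulo the ideal in question we may drop the first term and replace $w$ by $\Phi(x,u)$. So~\eqref{eq.qmap} implies the stated property.

Conversely, take a $\Lambda$-point $(x_0,\wb^0)$ of $f^*V_2^\dagger$ and constants $u^i,q_j\in\mm$. Set
\begin{gather*}
 p_a=\p_af^j(x_0)\,q_j-\p_a\Phi^\alpha(x_0,u)\,\wb^0_\alpha\in\mm,\\
 F_1=x^ap_a+u^i\ub_i,\qquad F_2=y^jq_j+\Phi^\alpha(x_0,u)\,\wb_\alpha ,
\end{gather*}
with the functions cut off outside charts. All first derivatives of $R$ vanish at $(x_0,\wb^0)$, and hence so does $R'$. Since $x_0,\wb^0,u,q$ are arbitrary, \eqref{eq.Rprime} gives~\eqref{eq.qmap}.
\end{proof}

\section{Quantum pushforward: general properties}\label{sec.quantum}

From now on $\e=0$, so $V^\dagger=V^*=\Pi E^*$. We write $\nu=\hbar/i$, and operators act on complex-valued functions. We first recall the notions of \cite[\S\S4--5]{V}.

A \emph{formal $\hbar$-differential operator} on $X$ is a series $\D=\sum_{n\geqslant0}\nu^nD_n$, where $D_n$ is a differential operator of order at most $n$. In a chart it is determined by its full symbol $H_\nu$, defined by $\D e^{\ell/\nu}=H_\nu e^{\ell/\nu}$ for the general linear function $\ell$. The full symbol is a formal series in $\nu$ and the momenta. Its value at $\nu=0$ is the \emph{principal symbol}. A \emph{BV-operator} is an odd operator of this kind with $\D^2=0$.

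A \emph{quantum thick morphism} is given in charts by an even series $S_\nu=S+\nu S_1+\nu^2S_2+\cdots$, where $S$ is the generating function of its classical limit $Y\tto X$. This notion does not depend on coordinates \cite[Thm.~13]{V}. Since our $S$ vanishes at zero momenta, the explicit formula of \cite[Thm.~11]{V} shows that the quantum pullback is an operator
\begin{equation*}
 K=\sum_{n\geqslant0}\nu^nK_n\colon\ \fun(X)[[\nu]]\to\fun(Y)[[\nu]],
\end{equation*}
where the $K_n$ are differential operators over the underlying map $\varphi\colon Y\to X$. It is characterized by
\begin{equation}\label{eq.K}
 Ke^{\ell/\nu}=e^{S_\nu/\nu}.
\end{equation}
These exponentials are power series in the momenta whose coefficients are Laurent series in $\nu$. Thus~\eqref{eq.K} gives the action of $K$ on monomials. We shall often use that a differential operator over a map is determined by its action on monomials.

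We now construct such operators on dual bundles. Put $\uh^i=(-1)^{\tilde\imath}\nu\,\p/\p\ub_i$. For a function $f$ on $\Vh$, the operator $f(x,\uh)$ is independent of coordinates, and $f(x,\uh)e^{\ell/\nu}=f(x,u)e^{\ell/\nu}$. Fix a volume element $\rho$ on $M$. For an odd complex function $c$ on $\Vh$, set
\begin{equation}\label{eq.Delta}
 \D_c=\ub_i\,Q^i(x,\uh)-\nu\rho^{-1}\p_a\circ\rho\,Q^a(x,\uh)+\nu\,c(x,\uh).
\end{equation}
The next lemma is a variant of the Fourier transform construction of~\cite{Sh,BPX}. The role of $c$ goes back to Xu's description of generating operators for Lie algebroids~\cite{Xu}.

\begin{lemma}\label{lem.Delta}
Formula~\eqref{eq.Delta} defines a global formal $\hbar$-differential operator on $V^*$ with principal symbol~\eqref{eq.H}. It is a BV-operator if and only if $Q(c)=0$.
\end{lemma}

\begin{proof}
For an even vector field $\xi$ on $\Vh$ with coefficients in $\Lambda$, put
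\begin{equation}\label{eq.L}
 L_\xi=\nu^{-1}(-1)^{\tilde\imath}\,\ub_i\,\xi^i(x,\uh)-\rho^{-1}(-1)^{\tilde a}\,\p_a\circ\rho\,\xi^a(x,\uh).
\end{equation}
Then $\eta\D_c=\nu L_{\eta Q}+\nu\eta c(x,\uh)$. Applying this to $e^{\ell/\nu}$ gives the principal symbol.

For an even function $f$ on $\Vh$ with coefficients in $\Lambda$, supported over a compact subset of a chart, consider
\begin{equation*}
 \langle F,f\rangle=\int Dx\,\rho\,\bigl(f(x,\uh)F\bigr)\big|_{\ub=0}.
\end{equation*}
Up to an orientation sign, this pairing is independent of coordinates. It determines the Taylor series of $F$ along the zero section. We have
\begin{equation*}
 f(x,\uh)\,(-1)^{\tilde\imath}\ub_i\,\xi^i(x,\uh)F\,\big|_{\ub=0}=\nu\,(\xi^i\p_if)(x,\uh)F\,\big|_{\ub=0},
\end{equation*}
as one sees on $F=e^{u^i\ub_i/\nu}$. Integrating the second term of~\eqref{eq.L} by parts, we get $\langle L_\xi F,f\rangle=\langle F,\xi f\rangle$. Hence $\eta\D_c$ is the transpose of $\nu\eta(Q+c)$. The coefficients of $\D_c$ and $\D_c^2$ are polynomial in $\ub$ at each order in $\nu$, so these operators are determined by their action on Taylor series. It follows that $\D_c$ is independent of coordinates. It also follows that $\D_c^2=0$ if and only if $(Q+c)^2=Q(c)$ vanishes.
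\end{proof}

Let $\G\colon V_1\infto V_2$ be a correspondence, with $S$ given by~\eqref{eq.S}. In a pair of charts, let $A(y,u)$ be an invertible even complex function on $\G$. Denote by $K_A$ the quantum pullback with $S_\nu=S+\nu\log A$, so that $K_Ae^{\ell/\nu}=Ae^{S/\nu}$. Since $S$ is linear in $p$, differentiating with respect to $p$ gives
\begin{equation}\label{eq.KA}
 K_A\bigl(f(x,u)\,e^{\ell/\nu}\bigr)=f(\psi(y,u),u)\,A(y,u)\,e^{S/\nu}
\end{equation}
for $f$ polynomial in $x$, and therefore for all $f$. Here $u$ is a parameter.

Fix volume elements $\rho_1$ on $M_1$, $\rho_2$ on $M_2$, and $\sigma$ on $\Vh_1$. A \emph{complex volume element} is a volume element multiplied by an invertible even complex function.

\begin{lemma}\label{lem.glue}
Local operators $K_A$ agree on overlaps if and only if
\begin{equation}\label{eq.A}
 A(y,u)=\frac{\rho_1(\psi(y,u))}{\rho_2(y)}\cdot\frac{\tau(y,u)}{\sigma(\psi(y,u),u)}
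\end{equation}
for a global complex volume element $\tau$ on $\G$.
\end{lemma}

\begin{proof}
The operator $K_A$ determines $A$. By~\eqref{eq.KA}, the function $A$ behaves as a scalar under changes of $x$, of $y$, and of the frame of $V_2$. So does the right-hand side of~\eqref{eq.A}. It remains to consider a change of frame $u'=uT(x)$ in $V_1$.

Write a fiberwise polynomial function as $F(x,\ub)=\int Du\,\check F(x,u)\,e^{u^i\ub_i/\nu}$, where $\check F$ is a finite combination of derivatives of $\delta(u)$ with coefficients depending on $x$ and $\nu$. Then
\begin{equation}\label{eq.integral}
 K_AF=\int Du\;\check F(\psi(y,u),u)\,A(y,u)\,e^{\Phi^\alpha(y,u)\wb_\alpha/\nu}.
\end{equation}
Indeed, for $F=f(x)e^{v^i\ub_i/\nu}$ with a formal parameter $v$ we have $\check F=f(x)\delta(u-v)$, and~\eqref{eq.integral} reduces to~\eqref{eq.KA}. The fiber density $Du\,\check F$ is invariant, so $\check F'=\pm\check F/\Ber T$. In~\eqref{eq.integral} the change of variables is $u'=uT(\psi(y,u))$ at fixed $y$. Let $J$ be its Jacobian matrix, so that $Du'=\pm\Ber J\,Du$. The two signs coincide because $J=T$ at $u=0$. Thus the operators agree if and only if
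\begin{equation*}
 A'=A\,\Ber T(\psi(y,u))/\Ber J .
\end{equation*}
Since $\sigma'=\sigma/|\Ber T|$, this says exactly that $\tau'=\tau/|\Ber J|$.
\end{proof}

We denote the resulting global operator by $\Gh_\tau$ and call it the \emph{quantum pushforward}. It is the pullback by a quantum thick morphism with classical limit $\G^\dagger$.

\begin{proposition}\label{prop.defect}
Let $\G$ be an $\Li$-comorphism, and let $\D_{c_1}$, $\D_{c_2}$ be the operators~\eqref{eq.Delta} on $V_1^*$, $V_2^*$. Then $\D_{c_2}\Gh_\tau=\Gh_\tau\D_{c_1}$ if and only if
\begin{equation}\label{eq.key}
 \Div_\tau Q_\G-\pr_1^*\Div_\sigma Q_1=\pr_2^*c_2-\pr_1^*c_1 .
\end{equation}
\end{proposition}

\begin{proof}
We work in charts. Replace $\D_{c_s}$ by $\rho_s\D_{c_s}\rho_s^{-1}$ and $\Gh_\tau$ by $\rho_2\Gh_\tau\rho_1^{-1}$. This reduces the question to the case $\rho_1=\rho_2=1$, where $A=\tau/\pr_1^*\sigma$. Put $\xi_s=\eta Q_s$ and $\xi=\eta Q_\G$, and let $\Div$ be the coordinate divergence.

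Since $\p_ie^{\ell/\nu}=\nu^{-1}\ub_ie^{\ell/\nu}$, formula~\eqref{eq.L} gives
\begin{equation*}
 L_{\xi_1}e^{\ell/\nu}=(-1)^{\tilde\imath}\p_i\bigl(\xi_1^i\,e^{\ell/\nu}\bigr)-\bigl(\Div\xi_1+\nu^{-1}\xi_1^a\,p_a\bigr)e^{\ell/\nu}.
\end{equation*}
The operator $K_A$ commutes with differentiation in the parameters $u^i$. By~\eqref{eq.KA} and~\eqref{eq.tangent},
\begin{equation*}
 K_AL_{\xi_1}e^{\ell/\nu}=(-1)^{\tilde\imath}\p_i\bigl(\xi^iAe^{S/\nu}\bigr)-\bigl(\pr_1^*\Div\xi_1+\nu^{-1}\xi(\psi^a)p_a\bigr)Ae^{S/\nu}.
\end{equation*}
Since $S$ is linear in $\wb$, the operators $\hat w^\alpha$ act on $Ae^{S/\nu}$ as multiplication by $\Phi^\alpha$. Using~\eqref{eq.tangent} again,
\begin{equation*}
 L_{\xi_2}K_Ae^{\ell/\nu}=\nu^{-1}\xi(\Phi^\alpha)\wb_\alpha\,Ae^{S/\nu}-(-1)^{\tilde\jmath}\p_j\bigl(\xi^jAe^{S/\nu}\bigr).
\end{equation*}
Subtracting, we find
\begin{align*}
 (L_{\xi_2}K_A-K_AL_{\xi_1})e^{\ell/\nu}
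 &=\bigl(\nu^{-1}\xi(S)+\pr_1^*\Div\xi_1\bigr)Ae^{S/\nu}-\Div\bigl(Ae^{S/\nu}\xi\bigr)\\
 &=-\bigl(\Div\xi+A^{-1}\xi(A)-\pr_1^*\Div\xi_1\bigr)Ae^{S/\nu}\\
 &=-\bigl(\Div_\tau\xi-\pr_1^*\Div_\sigma\xi_1\bigr)Ae^{S/\nu}.
\end{align*}
Finally,
\begin{equation*}
 \bigl(c_2(y,\hat w)K_A-K_Ac_1(x,\uh)\bigr)e^{\ell/\nu}=(\pr_2^*c_2-\pr_1^*c_1)Ae^{S/\nu}.
\end{equation*}
So $\D_{c_2}K_A-K_A\D_{c_1}$ annihilates $e^{\ell/\nu}$ exactly when~\eqref{eq.key} holds.
\end{proof}

\section{Quantum pushforward: the obstruction and applications}\label{sec.obstruction}

\begin{definition}
A \emph{quantization} of an $\Li$-comorphism $\G\colon E_1\infto E_2$ consists of BV-operators $\D_s$ on $\Pi E_s^*$ with principal symbols $H_s$, $s=1,2$, and a quantum pullback $K$ with classical limit $\G^\dagger$, such that $\D_2K=K\D_1$.
\end{definition}

In the terminology of~\cite{V}, this is a lift of the Poisson thick morphism $\G^\dagger$ to a quantum BV-morphism. By \cite[Thm.~14]{V}, the map $F\mapsto\nu\log Ke^{F/\nu}$ is then an $\Li$-morphism of the quantum brackets, and its classical limit is $\G_*$.

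\begin{theorem}\label{thm.quantum}
An $\Li$-comorphism $\G\colon E_1\infto E_2$ has a quantization if and only if
\begin{equation}\label{eq.criterion}
 \Mod\G\in\pr_1^*\Hodd(\Pi E_1)+\pr_2^*\Hodd(\Pi E_2).
\end{equation}
In that case it has one of the form $(\D_{c_1},\D_{c_2},\Gh_\tau)$ with real $c_1$, $c_2$ and $\tau$.
\end{theorem}

Before the proof, we relate arbitrary quantum operators to those of Section~\ref{sec.quantum}. Expand elements of $\fun(V^*)[[\nu]]$ in Taylor series along the zero section. Give \emph{weight} $1$ to $\nu$ and to the fiber coordinates, and weight $0$ to functions on the base. This grading is independent of coordinates. All operators below act on such Taylor series. Each Taylor coefficient of the result depends on only finitely many Taylor coefficients of the argument, because the underlying map of $\G^\dagger$ is fiberwise linear.

\begin{lemma}\label{lem.weight}
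\emph{(a)} An odd formal $\hbar$-differential operator $\D$ with principal symbol~\eqref{eq.H} raises weight by at least $1$. Its component of weight $1$ is $\D_c$ for a global odd function $c$ on $\Vh$.

\emph{(b)} A quantum pullback $K$ with classical limit $\G^\dagger$ does not lower weight. Its component of weight $0$ is $\Gh_\tau$ for a global complex volume element $\tau$ on $\G$.
\end{lemma}

\begin{proof}
Give weight $1$ also to the parameters $p_a$, and weight $0$ to $u^i$. These are the weights of the operators $\nu\p_a$ and $\uh^i$.

(a) The full symbol of $\D$ is $H+O(\nu)$, and $H$ has weight $1$. So its Taylor expansion is $H+\nu h(x,u)$ plus terms of weight at least $2$. The full symbol of the operator~\eqref{eq.Delta} with $c=0$ is $H+\nu h_0(x,u)$ for some $h_0$. The difference between the component of weight $1$ of $\D$ and that operator is therefore $\nu c(x,\uh)$, where $c=h-h_0$. This difference is globally defined, and hence so is $c$.

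(b) The functions $\ell/\nu$ and $S/\nu$ have weight $0$. By~\eqref{eq.K},
\begin{equation*}
 Ke^{\ell/\nu}=e^{S/\nu}\,e^{S_1+\nu S_2+\cdots}=e^{S/\nu}\bigl(A(y,u)+\text{terms of positive weight}\bigr),
\end{equation*}
where $A=\exp S_1(y,0;0,u)$. Compare the coefficients of the monomials in $p$ and $u$. We see that $K(x^I\ub^L)$ equals $K_A(x^I\ub^L)$, which has weight $|L|$, plus terms of higher weight. Each Taylor coefficient of $K(f(x)\ub^L)$ is a differential operator over $\psi_0$ applied to $f$. So the same conclusion holds with $x^I$ replaced by any $f(x)$. Thus the component of weight $0$ of $K$ is locally $K_A$. Since this component is globally defined, Lemma~\ref{lem.glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.quantum}]
Suppose that~\eqref{eq.criterion} holds. For a volume element $\tau_0$ on $\G$, we have
\begin{equation*}
 \Div_{\tau_0}Q_\G=\pr_1^*a_1+\pr_2^*a_2+Q_\G(b)
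\end{equation*}
with odd cocycles $a_1,a_2$ and an even function $b$. Put
\begin{equation*}
 \tau=e^{-b}\tau_0,\qquad c_1=\Div_\sigma Q_1-a_1,\qquad c_2=a_2 .
\end{equation*}
Then $c_1$ and $c_2$ are cocycles, and~\eqref{eq.key} holds. By Lemma~\ref{lem.Delta} and Proposition~\ref{prop.defect}, $(\D_{c_1},\D_{c_2},\Gh_\tau)$ is a quantization.

Conversely, let $(\D_1,\D_2,K)$ be any quantization. By Lemma~\ref{lem.weight}, its components of lowest weight are $\D_{c_1}$, $\D_{c_2}$ and $\Gh_\tau$. The component of weight $2$ of $\D_s^2=0$ gives $\D_{c_s}^2=0$, so $Q_s(c_s)=0$. The component of weight $1$ of $\D_2K=K\D_1$ gives $\D_{c_2}\Gh_\tau=\Gh_\tau\D_{c_1}$, so~\eqref{eq.key} holds. The real part of $\Div_\tau Q_\G$ is $\Div_{|\tau|}Q_\G$, where $|\tau|=(\tau\bar\tau)^{1/2}$ is a volume element. Taking real parts in~\eqref{eq.key}, we obtain
\begin{equation}\label{eq.classes}
 \Mod\G-\pr_1^*\Mod\Vh_1=\pr_2^*[\operatorname{Re}c_2]-\pr_1^*[\operatorname{Re}c_1].
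\end{equation}
This implies~\eqref{eq.criterion}.
\end{proof}

\begin{remark}
The class $[\operatorname{Re}c_s]$ depends only on $\D_s$. So the same proof treats any family of $\Li$-comorphisms. It can be quantized with a single BV-operator for each algebroid if and only if one can choose a class in each $\Hodd(\Pi E)$ so that~\eqref{eq.classes} holds for every member of the family.
\end{remark}

Condition~\eqref{eq.criterion} is automatic when $\pr_1^*$ or $\pr_2^*$ is surjective on odd cohomology. Over a fixed base we can say more.

\begin{corollary}\label{cor.fixed}
Fix a volume element $\rho$ on $M$, and give each $\Li$-algebroid over $M$ the BV-operator~\eqref{eq.Delta} with $c=0$. Then every $\Li$-morphism $\Phi$ over $M$ is quantized by the $\fun(M)$-linear operator $\widehat\Phi$ with
\begin{equation*}
 \widehat\Phi\bigl(e^{u^i\ub_i/\nu}\bigr)=e^{\Phi^\alpha(x,u)\wb_\alpha/\nu},
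\end{equation*}
and $\widehat{\Phi'\circ\Phi}=\widehat{\Phi'}\,\widehat\Phi$.
\end{corollary}

\begin{proof}
Here $\pr_1$ is an isomorphism of $Q$-manifolds. Take $\tau=\sigma$ and $\rho_1=\rho_2=\rho$. Then $A=1$, and both sides of~\eqref{eq.key} vanish. The composition law follows from the displayed formula.
\end{proof}

This applies to the anchor of any $\Li$-algebroid. For cotangent algebroids, compare the quantum anchor of~\cite{SY}.

Next, let $X$ be a homotopy Poisson manifold with master Hamiltonian $P$. The Hamiltonian vector field of $P$ makes $T^*X$ an $\Li$-algebroid. The corresponding brackets on $\Omega(X)=\fun(\Pi TX)$ are the higher Koszul brackets of Khudaverdian and Voronov~\cite{KV1,KV2}.

\begin{corollary}\label{cor.koszul}
One can choose a BV-operator for the higher Koszul brackets of each homotopy Poisson manifold so that the following holds. Every odd Poisson thick morphism $X_2\tto X_1$ induces an $\Li$-morphism of higher Koszul brackets from $\Omega(X_1)$ to $\Omega(X_2)$, which is the classical limit of a quantum BV-morphism for the chosen operators.
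\end{corollary}

\begin{proof}
Let $V_s=\Pi T^*X_s$, and let $\G$ be the correspondence of Example~\ref{ex.lagr}. It is Lagrangian in $N=\Vh_1\times\Vh_2$ with the odd symplectic form $\omega_1-\omega_2$. The Poisson condition says that $P_1-P_2$ vanishes on $\G$. Hence its Hamiltonian vector field $Q_1+Q_2$ is tangent to $\G$, and Theorem~\ref{thm.classical} gives the $\Li$-morphism.

Choose volume elements $\sigma_s$ on $\Vh_s$ and set $c_s=\frac12\Div_{\sigma_s}Q_s$. These choices do not involve $\G$. The symplectic form identifies the normal bundle of $\G$ with $\Pi T^*\G$, and $\Ber(\Pi T^*\G)\cong\Ber(T\G)$. Therefore
\begin{equation*}
 |\Ber TN|\big|_\G\cong|\Ber T\G|^{\otimes2},
\end{equation*}
as is familiar in BV geometry~\cite{Sch}. The isomorphism commutes with $Q_1+Q_2$, since this field preserves both $\G$ and the symplectic form. Define $\tau$ by $\tau^2=(\sigma_1\sigma_2)|_\G$. Then $\Div_\tau Q_\G=\pr_1^*c_1+\pr_2^*c_2$. This is~\eqref{eq.key} with $\sigma=\sigma_1$.
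\end{proof}

The choice $c=\frac12\Div_\sigma Q$ corresponds to the Lie derivative on half-densities used in~\cite{BPX}. Nonlinear pullbacks of forms were constructed by Voronov~\cite{V2}, who proved that they respect the de Rham differential. That paper also introduces a notion of thick morphism of vector bundles.

We now show that the obstruction can be nonzero. Let a finite-dimensional Lie algebra $\fg$ act on an ordinary manifold $M$ by vector fields $X_v$, $v\in\fg$. The action defines a fiberwise linear Poisson map
\begin{equation*}
 \mu\colon\Pi T^*M\to\Pi\fg^*,\qquad \mu^*\ub_i=X_i^j(y)\,\wb_j ,
\end{equation*}
where $X_i$ are the vector fields of a basis of $\fg$. Its pullback is the usual homomorphism from $\bigwedge\fg$ to multivector fields.

\begin{corollary}\label{cor.action}
The map $\mu$ lifts to a quantum BV-morphism, for some choice of BV-operators, if and only if there are a character $\chi$ of $\fg$ and a closed $1$-form $\beta$ on $M$ such that
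\begin{equation}\label{eq.action}
 \Div_\rho X_v=\chi(v)+\beta(X_v)\qquad\text{for all }v\in\fg .
\end{equation}
In particular, if a lift exists, then the trace of the linearization of $X_v$ at any of its zeros equals $\chi(v)$.
\end{corollary}

\begin{proof}
We have $\mu=\G^\dagger$ for the comorphism $\G\colon\fg\infto TM$ given by $w^j=u^iX_i^j(y)$. Here $\G=M\times\Pi\fg$ is the $Q$-manifold of the action algebroid. Its modular class is represented by the $1$-cocycle $v\mapsto\Div_\rho X_v$ plus a character of $\fg$. All three complexes are graded by degree, and the projections preserve degree. So~\eqref{eq.criterion} need only be tested in degree one. The $1$-cocycles on $\Pi\fg$ are the characters, and those on $\Pi TM$ are the closed $1$-forms. A coboundary $v\mapsto X_v(b)$ is absorbed by adding $db$ to $\beta$. This gives~\eqref{eq.action}. At a zero of $X_v$, the divergence is the trace of the linearization.
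\end{proof}

\begin{example}[a Poisson map with no quantization]\label{ex.counter}
Let $\fg=\RR$ act on $\RR^2$ by $X=y^1y^2\,\p/\p y^2$. Then
\begin{equation*}
 \mu\colon\Pi T^*\RR^2\to\RR^{0|1},\qquad \mu^*\ub=y^1y^2\,\wb_2 ,
\end{equation*}
is a Poisson map from the canonical Schouten bracket to the zero bracket. Both brackets come from BV-operators. The field $X$ vanishes on the line $y^2=0$, where its divergence $y^1$ is not constant. Hence $\mu$ has no lift to a quantum BV-morphism, whatever BV-operators are chosen. The same is true over every neighborhood of the origin. This disproves the assertion about morphisms at the end of \cite[\S5]{V}.
\end{example}

\begin{example}
The projective action of $\mathfrak{sl}_2(\RR)$ on $\RR P^1$ is also obstructed. The algebra has no nonzero characters, while a nonzero diagonal element has a fixed point with nonzero linearization.
\end{example}

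\begin{remark}
An $\Li$-comorphism as in Example~\ref{ex.comor} factors as $E_1\infto\psi_0^*E_1\infto E_2$, where $\psi_0^*E_1$ carries the field $Q_\G$. For the first factor $\pr_2$ is an isomorphism, and for the second $\pr_1$ is. So both factors are quantizable. Example~\ref{ex.counter} therefore shows that quantizable morphisms are not closed under composition. The two factors may require different BV-operators on the middle algebroid.
\end{remark}

\section*{Conclusions and discussion}

The pushforward identifies the category of $\Li$-algebroids and $\Li$-comorphisms with the category of their homotopy Lie--Poisson, or Lie--Schouten, algebras and homogeneous morphisms. For the homotopy Schouten algebras, the quantization problem for such a morphism is decided by one cohomology class. When this class vanishes, a quantum generating function with a single correction, $S+\nu\log A$, solves the problem exactly.

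The reduction to one class uses the dilations of the dual bundle. For general homotopy Schouten manifolds there are no such dilations. We have shown that the analog of Egorov's theorem fails there too, but we have not found a complete obstruction. Our quantum results also concern only even functions, as does the theory of quantum thick morphisms in~\cite{V}.

\end{document}
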